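\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\diff}{\mathsf{diff}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Upd}{\mathrm{Upd}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\AFA}{\mathrm{AFA}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\qin}{q_{\mathrm{in}}}

\title{The Bernays--Sch\"onfinkel--Ramsey Class without Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $\exists^*\forall^*$ sentences form a decidable fragment of well-founded set
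theory. The corresponding decision problem without foundation, in particular for
Aczel's hypersets, has been left open. We show that it is unsolvable. We aim extensionality at selected pairs of
objects, and we select the pairs so that the resulting witnesses trace the run of
a counter machine. Satisfiability is $\Pi^0_1$-complete under extensionality
alone, $\Sigma^0_1$-complete over the hereditarily finite hypersets, and
$\Sigma^1_2$-complete over all hypersets. We also obtain a $\forall^*\exists^*$
sentence that is independent of Quine's NF but whose independence cannot be
established by permutation models, contrary to a conjecture stated by Dawar,
Forster, and McKenzie.
\end{abstract}

\section{Introduction}

The Bernays--Sch\"onfinkel--Ramsey (BSR) class, which consists of the
$\exists^*\forall^*$ sentences with equality and without function symbols, is one
of the basic decidable fragments of first-order logic \cite{ramsey}. In set
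theory, the class gains expressive power, because extensionality supplies
witnesses that a sentence does not mention. A BSR sentence can assert that an
infinite set exists, with or without the axiom of foundation \cite{pp88,pp91}.
Nevertheless, Omodeo and Policriti \cite{op10,op12} proved that it is decidable
whether a BSR sentence over $\in$ and $=$ holds in the well-founded universe.

Their theorem depends on foundation. For other universes, the following two
questions have, to our knowledge, remained open:
\begin{itemize}
\item Is the BSR class decidable without foundation? Parlamento and Policriti
  \cite{pp92} studied this question for formulas with bounded universal
  quantifiers, and Omodeo, Policriti, and Tomescu \cite{opt12} put it forward for
  Aczel's hypersets.
\item If a $\forall^*\exists^*$ sentence is unstratified and independent of
  Quine's NF, can its independence be shown by permutation models? A positive
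  answer is the second part of a conjecture stated by Dawar, Forster, and
  McKenzie \cite[Section~1]{dfm}.
\end{itemize}

In this article, we answer both questions negatively. For the first, we determine
the exact complexity:
\begin{center}
\begin{tabular}{lll}
Universe & Complexity & Reference\\ \hline
well-founded sets & decidable & \cite{op12}\\
some extensional structure & $\Pi^0_1$-complete & Corollary~\ref{cor:theories}\\
hereditarily finite hypersets & $\Sigma^0_1$-complete & Corollary~\ref{cor:hf}\\
all hypersets & $\Sigma^1_2$-complete & Theorem~\ref{thm:afa}
\end{tabular}
\end{center}
Over hypersets, every $\Sigma^1_2$ sentence is in fact provably equivalent to a
BSR sentence. For example, some BSR sentence says that ZFC has a well-founded
model.

Our method resembles the treatment of extensionality in the optimistic
$\lambda$-superposition calculus of Bentkamp, Blanchette, Hetzenberger, and
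Waldmann \cite{bbhw} in two respects:
\begin{itemize}
\item The calculus aims extensionality at one pair of terms at a time. It proceeds
  as if they were equal and leaves the justification to a Skolem term
  $\diff(s,t)$. We give every set in our encoding an earlier set that it would
  equal if the computation stopped. Their $\diff$ is then forced to be the next
  set of the computation.
\item The calculus needs a well-founded order that decreases when a function is
  applied to a $\diff$ term. For untyped sets, the analogous requirement is
  precisely the strong extensionality of hypersets (Lemma~\ref{lem:ranked}). We
  use the order to test a computed tree for well-foundedness, which raises the
  complexity to $\Sigma^1_2$.
\end{itemize}

\begin{exa}
Suppose that $e$ is empty and that every $x\in A$ satisfies $x\neq e$ and
$x\subseteq A$. These conditions are universal, yet every $x\in A$ has a
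``successor'' $\diff(x,e)\in A$. To compute with such a chain, we would like $x$ to
contain also a pointer $p$ to an earlier position. This breaks the argument,
because $x$ can now differ from $e$ by being $\{p\}$. It can be repaired if
$t=\{p\}$ has already appeared in the chain. We then require $t\subseteq x$ and
$x\neq t$, and $\diff(x,t)$ is again a member of $x$ other than the pointer.
\end{exa}

We encode counter machines as BSR sentences (Section~\ref{sec:encoding}) and prove
the encoding sound (Section~\ref{sec:soundness}) and complete
(Section~\ref{sec:completeness}). The results on decision problems and on NF
follow (Section~\ref{sec:decision}).

The idea of forcing existence by extensionality goes back to the infinity axioms of
Parlamento and Policriti \cite{pp88,pp91}. The same authors obtained undecidability
for universal formulas in languages with further set-theoretic primitives
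\cite{pp93}, whereas we use only $\in$ and $=$. Our well-foundedness test is related
to the technique by which Jan\v{c}ar and Srba \cite{js} prove bisimilarity problems
$\Sigma^1_1$-hard. The additional difficulty here is that a universal formula must
force every node of the test to exist. From \cite{bbhw}, we take the notation $\diff$.

\section{Logic}
\label{sec:logic}

Our metatheory is $\ZFCm$, by which we mean ZFC without foundation.

\subsection{Syntax}

Formulas are first-order formulas over $\in$ and $=$. A \emph{BSR sentence} has the
form $\exists\bar x\,\forall\bar y\;\theta$, where $\theta$ is quantifier-free and,
without loss of generality, $\bar x$ is nonempty.

A formula is \emph{bounded universal} if it is built from quantifier-free formulas
using $\land$, $\lor$, and bounded quantifiers $(\forall u\in t)$. Examples are
$x\subseteq y$ and $x=\{y\}$. A \emph{restricted sentence} has the form
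$\exists\bar x\;\chi$ with $\chi$ bounded universal. Moving its quantifiers to the
front yields an equivalent BSR sentence, with which we identify it.

\subsection{Semantics}

A \emph{graph} is a structure with one binary relation $\in$. If $u\in x$, we call
$u$ a \emph{member} of the node $x$. Equations such as $x=t\cup\{u\}$ describe the
members of $x$. A subgraph is \emph{transitive} if it contains all members of its
nodes. A bounded universal formula has the same truth value in a graph and in any
transitive subgraph containing its arguments. In particular, a restricted sentence
that holds in a transitive subgraph holds in the whole graph.

A \emph{bisimulation} is a symmetric relation $Z$ on nodes such that, whenever
$x\mathrel Z y$ and $u\in x$, there is a $u'\in y$ with $u\mathrel Z u'$. The
greatest bisimulation is an equivalence relation, written $\sim$. A graph is
\emph{extensional} if distinct nodes never have the same members, and
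\emph{strongly extensional} if $\sim$ is the identity. The second property implies
the first.

\emph{Hypersets} are the sets of $\ZFCm+\AFA$, where $\AFA$ is the anti-foundation
axiom of Forti and Honsell \cite{fh} and Aczel \cite{aczel}. This theory is
consistent if ZFC is, and it proves the following \cite{aczel}:
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item\label{h1} Up to isomorphism, the transitive sets are exactly the strongly
  extensional graphs.
\item\label{h2} Given sets $A_i$ and $J_i\subseteq I$ for $i\in I$, the equations
  $d_i=A_i\cup\{d_j\mid j\in J_i\}$ have a solution.
\end{enumerate}
We call a hyperset \emph{hereditarily finite} if its transitive closure is finite.

\subsection{The Extensionality Witness}

\begin{defi}[Difference Function]
A \emph{difference function} on a graph assigns to each unordered pair of distinct
nodes $x,y$ a node $\diff(x,y)$ that is a member of exactly one of them. It is
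\emph{ranked} if there is an ordinal-valued function $\rk$ on the same pairs such
that
\[
\diff(x,y)=u\in x\ \text{ and }\ u'\in y
\quad\text{imply}\quad \rk(u,u')<\rk(x,y).
\]
Here $u\neq u'$, because $u\notin y$.
\end{defi}

A graph is extensional if and only if it has a difference function. The next lemma
restates the usual approximation of bisimilarity in these terms.

\begin{lem}\label{lem:ranked}
A graph is strongly extensional if and only if it has a ranked difference function.
\end{lem}
\begin{proof}
Let $\sim_0$ relate all nodes. Let $x\sim_{\alpha+1}y$ if every member of either
node is $\sim_\alpha$-related to a member of the other, and take intersections at
limits. These equivalence relations decrease and stabilize at $\sim$.

Suppose that $\sim$ is the identity. For $x\neq y$, let $\rk(x,y)$ be the least
$\alpha$ with $x\not\sim_{\alpha+1}y$. One of the two nodes, say $x$, has a member
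$u$ that is $\sim_\alpha$-related to no member of $y$. Set $\diff(x,y)=u$. Then
$u\notin y$, and each $u'\in y$ satisfies $\rk(u,u')<\alpha$.

Conversely, let $\diff$ be ranked, and suppose that $x\sim y$ for distinct nodes
with $\rk(x,y)$ minimal. Say $u=\diff(x,y)\in x$. Then $u\sim u'$ for some
$u'\in y$. We have $u\neq u'$ and $\rk(u,u')<\rk(x,y)$, a contradiction.
\end{proof}

\section{Encoding}
\label{sec:encoding}

We start from counter machines that can read the current time and that build a
forest as they run (Section~\ref{ssec:machines}). Covering formulas are the means by
which we demand new nodes (Section~\ref{ssec:cover}). Together, they yield a
restricted sentence for each machine (Section~\ref{ssec:sentence}).

\subsection{Machines}
\label{ssec:machines}

\begin{defi}[Machine]
A \emph{machine} has registers $r_1,\dots,r_k$ with $k\geq2$, a finite set of states,
a successor relation $\to$ on states, a set of final states, and an initial state
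$\qin$ that has no predecessor. Each state $q$ has
\begin{itemize}
\item a \emph{guard}, which is a set of tests $r_i=0$ and $r_i\neq0$; and
\item for each register $r_j$, an \emph{update}, which is one of $0$, $\now$, $r_i$,
  $r_i+1$, and $r_i-1$ for some $i$.
\end{itemize}
The update $r_i-1$ is allowed only if the guard contains $r_i\neq0$. The update of
$r_1$ is always $\now$.
\end{defi}

\begin{defi}[Run]
A \emph{run} is a sequence $(q_n,\rho_n)_{n<L}$, where $1\leq L\leq\omega$, of states
$q_n$ and register contents $\rho_n\colon\{1,\dots,k\}\to\mathbb N$ such that
\begin{enumerate}
\item $q_0=\qin$ and $\rho_0$ is constantly $0$;
\item $\rho_n$ satisfies the guard of $q_n$;
\item if $q_n$ is final, then $L=n+1$; and
\item if $q_n$ is not final, then $n+1<L$, $q_n\to q_{n+1}$, and $\rho_{n+1}$ results
  from evaluating the updates of $q_n$ in $\rho_n$, with $\now$ denoting $n$.
\end{enumerate}
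A time $t<L$ is a \emph{child} of $n$ if $\rho_t(k)=n+1$. The run is
\emph{accepting} if there is no infinite sequence $n_0,n_1,\dots$ in which each
$n_{i+1}$ is a child of $n_i$.
\end{defi}

By induction, $\rho_n(j)\leq n$. Moreover, $\rho_n(1)=n-1$ for $n>0$, and $q_n=\qin$
only for $n=0$. A computation that gets stuck in a nonfinal state is not a run.

For $i\in\{0,1\}$, let $A_i$ be the set of numbers $e$ such that the $e$th Turing
machine outputs $i$ on input $e$.

\begin{lem}\label{lem:programs}
There is a fixed $k$ for which the following machines with $k$ registers can be
computed:
\begin{enumerate}
\item from a number $e$, a machine $M_e$ that has a finite accepting run if
  $e\in A_0$ and no run if $e\in A_1$; and
\item from a $\Sigma^1_2$ sentence $\sigma$, a machine $M_\sigma$ that has an
  accepting run if and only if $\sigma$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
The registers $r_2,\dots,r_{k-1}$ can execute any counter program, a zero test being
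represented by two successor states with complementary guards. They can therefore
carry out any computation \cite{minsky}. To keep $k$ fixed, we use a universal
program and load an index by a sequence of increments. Unless stated otherwise, each
state updates $r_k$ to $0$.

(1) Simulate the $e$th Turing machine on $e$. On output $0$, enter a final state. On
any other output, enter a nonfinal state without successors.

(2) By the Kleene normal form \cite[Chapter~16]{rogers}, $\sigma$ is equivalent to
the existence of an $\alpha\in2^{\mathbb N}$ such that a tree
$T(\alpha)\subseteq\mathbb N^{<\omega}$ has no infinite branch. The tree contains the
empty sequence, and membership in it is decided by an oracle algorithm that halts for
all oracles and whose index is computable from $\sigma$.

The machine stores the bits of $\alpha$ guessed so far and a table that assigns a
time $\tau(s)$ to each $s\in T(\alpha)$ found so far. The empty sequence receives the
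time $0$. The machine goes through all nonempty sequences $s$, each after its parent
$s^-$, and decides whether $s\in T(\alpha)$, guessing more bits when necessary. If
so, it computes $\tau(s^-)+1$ in $r_2$, passes through a state that updates $r_k$ to
$r_2$, and then through a state that updates $r_2$ to $\now$. It enters the new value
of $r_2$ in the table as $\tau(s)$.

All runs are infinite. Each $\alpha$ determines a run, and each run arises from some
$\alpha$. At the time $t=\tau(s)$ of a nonempty $s$, we have $\rho_t(k)=\tau(s^-)+1$,
and at all other times $\rho_t(k)=0$. Hence $\tau$ is an isomorphism from the child
relation of $T(\alpha)$ onto that of the run. The run is accepting exactly if
$T(\alpha)$ has no infinite branch.
\end{proof}

\subsection{Covering Formulas}
\label{ssec:cover}

Let $D$ be a finite union of variables, so that $u\in D$ abbreviates a disjunction of
atoms. The bounded universal formula $\Cov(x,t,D)$, read ``$x$ covers $t$ by a member
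of $D$,'' is
\[
x\neq t\;\land\;t\subseteq x\;\land\;(\forall u\in x)\,(u\in t\lor u\in D)
\;\land\;(\forall u\in x)(\forall u'\in x)\,(u\in t\lor u'\in t\lor u=u').
\]

\begin{lem}\label{lem:cover}
In an extensional graph, $\Cov(x,t,D)$ holds if and only if $x=t\cup\{u\}$ for some
$u\in D$ with $u\notin t$. In this case, $\diff(x,t)=u$ for every difference function.
\end{lem}
\begin{proof}
Assume $\Cov(x,t,D)$. By the first conjunct, $u=\diff(x,t)$ is defined. By the second,
$u\in x$ and $u\notin t$. By the last two, $u\in D$ and $u$ is the only such node. The
converse is immediate.
\end{proof}

\subsection{The Sentence}
\label{ssec:sentence}

Fix a machine $M$. Its sentence has the existential variables $a$, $R$, $z$ and, for
each state $q$,
\[
m_q,\quad s_q,\quad W_q,\quad B_q,\quad G_q^1,\ \dots,\ G_q^{k+1}.
\]
We intend to represent time $n$ of a run by a \emph{cell} of $K=k+3$ nodes
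$w_n\in W_{q_n}$, $b_n\in B_{q_n}$, and $g_n^j\in G_{q_n}^j$ for $1\leq j\leq k+1$.
We write $y_n$ for $g_n^{k+1}$. The nodes should satisfy
\begin{align}
w_n&=\{R,\,b_n\} \label{eq:w}\\
b_n&=\{m_{q_n},\,g_n^1\} \label{eq:b}\\
g_n^j&=w_{\rho_n(j)}\cup\{g_n^{j+1}\} &&\text{for }1\leq j\leq k \label{eq:g}\\
y_n&=R\cup\{w_{n+1}\} &&\text{if $q_n$ is not final.} \label{eq:y}
\end{align}
Thus each node adds its successor to a set that is already available, namely
$z=\{R\}$, $s_{q_n}=\{m_{q_n}\}$, $w_{\rho_n(j)}$, or $R$. The node $g_n^j$ records the
value $\rho_n(j)$ by containing $b_{\rho_n(j)}$.

Let $W$, $B$, and $G^j$ stand for the unions of the $W_q$, $B_q$, and $G_q^j$ over all
states. Arrange these $K$ classes in the cyclic order $W,B,G^1,\dots,G^{k+1}$. The
quantifier-free formula $\Next(x,x')$ says that $x'\in x$ and that, for one of the
classes, $x$ belongs to it and $x'$ belongs to the following one. The existential
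formula $\Next^i(x,x')$ says that there is a $\Next$-path of exactly $i$ steps from $x$
to $x'$. Register contents are read by
\[
\Reg_i(v,t)\;\equiv\;t\in W\land
\exists g\,\exists b\;\bigl(\Next^{1+i}(v,g)\land b\in B\land b\in g\land b\in t\bigr).
\]
The formula $\Upd_{q,j}(v,t)$ depends on the update of $r_j$ in state $q$:
\begin{center}
\begin{tabular}{ll}
Update & $\Upd_{q,j}(v,t)$\\ \hline
$0$ & $t=a$\\
$\now$ & $t=v$\\
$r_i$ & $\Reg_i(v,t)$\\
$r_i+1$ & $\exists t'\,(\Reg_i(v,t')\land\Next^K(t',t))$\\
$r_i-1$ & $\exists t'\,(\Reg_i(v,t')\land\Next^K(t,t'))$
\end{tabular}
\end{center}

\begin{defi}[Sentence of a Machine]
The sentence $\psi_M$ is the existential closure of the conjunction of the following
conditions, for all states $q,q'$ and all $1\leq i,j\leq k$. The variables $x$, $v$,
and $t$ are universally quantified.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{s1} $z=\{R\}$, \ $s_q=\{m_q\}$, \ $G_q^k\subseteq R$, \ $a\in W_{\qin}$,
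  \ and $a\notin W_q$ if $q\neq\qin$.
\item\label{s2} If $x\in W_q$, then $\Cov(x,z,B_q)$.
\item\label{s3} If $x\in B_q$, then $\Cov(x,s_q,G_q^1)$.
\item\label{s4} If $x\in G_{\qin}^j$, then $\Cov(x,a,G_{\qin}^{j+1})$.
\item\label{s5} If $v\in W_q$, $x\in G_{q'}^j$, $t\in W$, $\Next^{K+1+j}(v,x)$, and
  $\Upd_{q,j}(v,t)$, then $\Cov(x,t,G_{q'}^{j+1})$.
\item\label{s6} If $v\in W_q$ and $\Reg_i(v,t)$, then $t=a$ in case the guard of $q$
  contains $r_i=0$, and $t\neq a$ in case it contains $r_i\neq0$.
\item\label{s7} For nonfinal $q$: If $x\in G_q^{k+1}$, then
  $\Cov\bigl(x,R,\bigcup_{q\to p}W_p\bigr)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:restricted}
The sentence $\psi_M$ is logically equivalent to a restricted sentence and to a BSR
sentence with $O(k)$ universal quantifiers. Both can be computed from $M$.
\end{lem}
\begin{proof}
All premises are existential, and all conclusions are bounded universal. Pull the
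quantifiers out of each premise. Every variable so obtained, like each of $x$, $v$,
and $t$, is required by the premise to belong to one of the finitely many $W_q$,
$B_q$, and $G_q^j$. Splitting into cases turns its quantifier into a conjunction of
bounded ones. Each conjunct uses $O(k)$ universal variables, and different conjuncts
can share them.
\end{proof}

\section{Soundness}
\label{sec:soundness}

We read a run off any extensional model of $\psi_M$ by following the witnesses of the
covering formulas. The argument does not require the nodes found in this way to be
distinct.

\begin{lem}\label{lem:extract}
Let $\psi_M$ hold in an extensional graph, and fix values for its existential
variables. Then there are a run $(q_n,\rho_n)_{n<L}$ and nodes $w_n\in W_{q_n}$,
$b_n\in B_{q_n}$, and $g_n^j\in G_{q_n}^j$ that satisfy
\eqref{eq:w}--\eqref{eq:y}. In \eqref{eq:g} and \eqref{eq:y}, the added node is not a
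member of the node to which it is added.
\end{lem}
\begin{proof}
We construct the cells in order, using Lemma~\ref{lem:cover} throughout. Each new node
is a member of the preceding one and lies in the following class, so consecutive nodes
are related by $\Next$. For each completed cell $n$, we also establish that $\rho_n$
satisfies the guard of $q_n$ and that
\begin{equation}\label{eq:reg}
\Reg_i(w_n,w_{\rho_n(i)})\quad\text{for }1\leq i\leq k.
\end{equation}

Let $q_0=\qin$, $\rho_0=0$, and $w_0=a$. Suppose that the cells before $n$ are complete
and that $q_n$, $\rho_n$, and $w_n\in W_{q_n}$ are given. By \ref{s1}--\ref{s3}, the
nodes $b_n=\diff(w_n,z)$ and $g_n^1=\diff(b_n,s_{q_n})$ lie in the right classes and
satisfy \eqref{eq:w} and \eqref{eq:b}.

Let $1\leq j\leq k$, and suppose that $g_n^j$ has been constructed. The node
$w_{\rho_n(j)}$ is available because $\rho_n(j)\leq n$. We claim that
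\[
\Cov(g_n^j,\,w_{\rho_n(j)},\,G_{q_n}^{j+1}).
\]

\noindent\textsc{Case 1:}\enskip $n=0$. The claim is an instance of \ref{s4}.

\smallskip
\noindent\textsc{Case 2:}\enskip $n>0$. We apply \ref{s5} with $q=q_{n-1}$, $q'=q_n$,
$v=w_{n-1}$, $x=g_n^j$, and $t=w_{\rho_n(j)}$. The nodes constructed so far form a path
of $K+1+j$ steps from $v$ to $x$. It remains to check $\Upd_{q,j}(v,t)$. For the updates
$0$ and $\now$, this is immediate. For $r_i$, it is \eqref{eq:reg} for cell $n-1$. For
$r_i+1$ and $r_i-1$, it follows from \eqref{eq:reg} for cell $n-1$ and from
$\Next^K(w_l,w_{l+1})$, which holds for all $l<n$.

\smallskip
By the claim, $g_n^{j+1}=\diff(g_n^j,w_{\rho_n(j)})$ lies in $G_{q_n}^{j+1}$ and
satisfies \eqref{eq:g}. This completes the nodes of cell $n$. Since $b_{\rho_n(i)}$ is a
member of both $w_{\rho_n(i)}$ and $g_n^i$, we obtain \eqref{eq:reg}.

For $0<l\leq n$, we have $w_l\in W_{q_l}$ and $q_l\neq\qin$, so $w_l\neq a$ by \ref{s1}.
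Hence $w_{\rho_n(i)}=a$ if and only if $\rho_n(i)=0$. By \eqref{eq:reg} and \ref{s6},
$\rho_n$ satisfies the guard of $q_n$.

If $q_n$ is final, we stop. Otherwise, by \ref{s7}, the node $w_{n+1}=\diff(y_n,R)$
satisfies \eqref{eq:y} and lies in $W_p$ for some $p$ with $q_n\to p$. Let $q_{n+1}=p$,
and obtain $\rho_{n+1}$ from the updates of $q_n$. They are defined because the guard
holds.
\end{proof}

\begin{thm}\label{thm:sound}
If $\psi_M$ holds in an extensional graph, then $M$ has a run. If it holds in a strongly
extensional graph, then $M$ has an accepting run.
\end{thm}
\begin{proof}
The first claim is Lemma~\ref{lem:extract}. For the second, take the same run and, by
Lemma~\ref{lem:ranked}, a ranked difference function. Suppose that $n_0,n_1,\dots$ is an
infinite sequence in which each time is a child of the preceding one. Since
$n_{i+1}\geq\rho_{n_{i+1}}(k)=n_i+1$, the run is infinite and has no final state.

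Let $n=n_i$ and $t=n_{i+1}$. By \eqref{eq:y}, $\diff(y_n,R)=w_{n+1}\in y_n$, and by
\ref{s1}, $g_t^k\in R$. Therefore
\[
\rk(w_{n+1},g_t^k)<\rk(y_n,R).
\]
Since $\rho_t(k)=n+1$, equation \eqref{eq:g} gives $\diff(g_t^k,w_{n+1})=y_t\in g_t^k$.
By \eqref{eq:w}, $R\in w_{n+1}$. Therefore
\[
\rk(y_t,R)<\rk(g_t^k,w_{n+1}).
\]
The ordinals $\rk(y_{n_i},R)$ thus decrease strictly, a contradiction.
\end{proof}

\section{Completeness}
\label{sec:completeness}

Throughout this section, we fix an accepting run $(q_n,\rho_n)_{n<L}$ of $M$.

\subsection{Proof Outline}

We take equations \eqref{eq:w}--\eqref{eq:y} as the definition of a graph. The main task
is to show that no two of its nodes are bisimilar. The register $r_1$ separates the
cells, and acceptance separates the nodes $y_n$ from $R$. We then add nodes for the
remaining existential variables and check $\psi_M$.

\subsection{Model Construction}

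\begin{defi}[Graph of a Run]
The graph $H_0$ has pairwise distinct nodes $e_0$, $e_1$, $R$, $w_n$, $b_n$, and $g_n^j$
for $n<L$ and $1\leq j\leq k+1$. Let $m_q$ be $e_0$ if $q=\qin$ and $e_1$ otherwise.
Membership is given by \eqref{eq:w}--\eqref{eq:y} and by
\[
e_0=\emptyset,\qquad e_1=\{e_0\},\qquad R=\{g_n^k\mid n<L\},\qquad
y_n=\{R\}\ \text{ if $q_n$ is final.}
\]
\end{defi}

\begin{lem}\label{lem:core}
The graph $H_0$ is strongly extensional.
\end{lem}
\begin{proof}
We divide the nodes into four sorts:
\begin{itemize}
\item Sort 0 consists of the nodes from which there is no infinite descending path. These
  are $e_0$ and $e_1$, because every other node leads to the cycle
  $R\ni g_0^k\ni R$.
\item Sort 1 consists of the other nodes that have a member of sort 0. These are the
  $b_n$.
\item Sort 2 consists of the nodes that have a member of sort 1. These are the $w_n$ and
  the $g_n^j$ with $j\leq k$. Each has exactly one such member.
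\item Sort 3 consists of the remaining nodes, which are $R$ and the $y_n$.
\end{itemize}
The defining properties are invariant under bisimulation, so bisimilar nodes have the same
sort. Clearly, $e_0\not\sim e_1$.

\medskip
\noindent\textsc{Step 1.}\enskip \emph{If $b_n\sim b_l$, then $n=l$.}
We use induction on $n$. Comparing the members of sort 0 shows that $n=0$ if and only if
$l=0$. If $n,l>0$, comparing the members of sort 2 gives $g_n^1\sim g_l^1$. Their members
of sort 1 are $b_{n-1}$ and $b_{l-1}$, so $b_{n-1}\sim b_{l-1}$, and the induction
hypothesis applies.

\medskip
\noindent\textsc{Step 2.}\enskip \emph{For all $n$, we have $y_n\not\sim R$.}
Suppose that $y_n\sim R$. Then $q_n$ is not final, because $R$ has no member of sort 3.
The member $w_{n+1}$ of $y_n$ is bisimilar to some $g_t^k\in R$. Comparing their members
of sort 1 and using Step~1, we obtain $\rho_t(k)=n+1$. The member $y_t$ of $g_t^k$ must be
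bisimilar to the only member of $w_{n+1}$ of sort 3, which is $R$. So $n$ has a child $t$
with $y_t\sim R$. Iterating this argument contradicts acceptance.

\medskip
\noindent\textsc{Step 3.}\enskip \emph{Each $w_n$ is bisimilar only to itself.}
By Step~1, $w_n\sim w_l$ implies $n=l$. For $j<k$, the node $g_t^j$ has a member of sort 2,
whereas $w_n$ has none. Finally, $w_n\sim g_t^k$ would imply $y_t\sim R$, contradicting
Step~2.

\medskip
\noindent\textsc{Step 4.}\enskip \emph{If $y_n\sim y_l$, then $n=l$.}
The node $y_n$ has a member of sort 3 exactly if $q_n$ is final, which happens for at most
one $n$. So we may assume that neither $q_n$ nor $q_l$ is final. By Step~3, $w_{n+1}$ must
itself be a member of $y_l$, and hence $n=l$.

\medskip
\noindent\textsc{Step 5.}\enskip \emph{If $g_n^j\sim g_l^i$ with $i,j\leq k$, then $i=j$
and $n=l$.}
We use downward induction on $j$. The node $g_n^j$ has a member of sort 2 exactly if $j<k$.
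So $j=k$ if and only if $i=k$. In that case, $y_n$ is bisimilar to $R$ or to $y_l$, and
Steps 2 and~4 give $n=l$. Otherwise, $g_n^{j+1}\sim g_l^{i+1}$, and the induction hypothesis
applies.

\medskip
The five steps cover all pairs of nodes of sorts 1, 2, and 3.
\end{proof}

\begin{thm}\label{thm:complete}
If $M$ has an accepting run, then $\psi_M$ holds in a strongly extensional graph. If the run
is finite, the graph can be chosen finite.
\end{thm}
\begin{proof}
We interpret $R$ and $m_q$ as in $H_0$ and $a$ as $w_0$. The other existential variables
should denote the following subsets of $H_0$:
\begin{gather*}
z=\{R\},\qquad s_q=\{m_q\},\\
W_q=\{w_n\mid q_n=q\},\qquad B_q=\{b_n\mid q_n=q\},\qquad G_q^j=\{g_n^j\mid q_n=q\}.
\end{gather*}
For each of these finitely many subsets that is not yet the set of members of a node, add
one new node with exactly those members. The resulting graph $H$ is extensional, and it is
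finite if $L$ is. All members of nodes of $H$ lie in $H_0$. Hence bisimilarity on $H$
restricts to a bisimulation on $H_0$, which is the identity by Lemma~\ref{lem:core}. It
follows that bisimilar nodes of $H$ have the same members. So $H$ is strongly extensional.

We now determine $\Next$. Apart from its successor in the sequence
\[
w_0,\ b_0,\ g_0^1,\ \dots,\ g_0^{k+1},\ w_1,\ b_1,\ \dots
\]
a node of this sequence can have only the following members:
\begin{itemize}
\item $R$, $e_0$, or $e_1$, which lie in no class;
\item a node of $B$, in the case of $g_n^j$ with $j\leq k$; and
\item nodes of $G^k$, in the case of $y_n$.
\end{itemize}
None of these lies in the class following that of the node. So $\Next$ is exactly the
successor relation of the sequence. Consequently, $\Reg_i(w_n,t)$ holds exactly for
$t=w_{\rho_n(i)}$. If $n+1<L$, then $\Upd_{q_n,j}(w_n,t)$ holds exactly for
$t=w_{\rho_{n+1}(j)}$.

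Condition \ref{s1} is immediate. By Lemma~\ref{lem:cover}, conditions \ref{s2}, \ref{s3},
and \ref{s7} follow from \eqref{eq:w}, \eqref{eq:b}, and \eqref{eq:y}. Condition \ref{s4}
follows from \eqref{eq:g} for $n=0$, since $\qin$ occurs only at time $0$. The premises of
\ref{s5} hold only if, for some $n$ with $n+1<L$,
\[
v=w_n,\quad q=q_n,\quad x=g_{n+1}^j,\quad q'=q_{n+1},\quad t=w_{\rho_{n+1}(j)}.
\]
The conclusion then follows from \eqref{eq:g}. Condition \ref{s6} holds because the run
satisfies its guards.
\end{proof}

\section{Decision Problems}
\label{sec:decision}

\subsection{Extensional Graphs}

Let $\psi_e$ be the sentence of the machine $M_e$ from Lemma~\ref{lem:programs}.

\begin{thm}\label{thm:insep}
The sentences $\psi_e$ are restricted and computable from $e$, and their number of universal
quantifiers is bounded by a constant. If $e\in A_0$, then $\psi_e$ holds in a finite strongly
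extensional graph. If $e\in A_1$, then $\psi_e$ holds in no extensional graph.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:programs} and~\ref{lem:restricted} and Theorems~\ref{thm:sound}
and~\ref{thm:complete}.
\end{proof}

The sets $A_0$ and $A_1$ are effectively inseparable. Hence a computably enumerable set that
contains one of them and is disjoint from the other is creative and thus
$\Sigma^0_1$-complete \cite[Chapters 7 and~11]{rogers}. We refer to this fact as
\emph{inseparability}.

\begin{cor}\label{cor:theories}
Let $T$ be a computably axiomatized theory that includes extensionality. Suppose that every
finite strongly extensional graph is isomorphic to a transitive subgraph of some model of $T$.
Then it is $\Pi^0_1$-complete to decide whether a BSR sentence is consistent with $T$. This
holds even for restricted sentences with a fixed number of universal quantifiers.
\end{cor}
\begin{proof}
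The sentences refutable in $T$ are computably enumerable. By Theorem~\ref{thm:insep}, the set
$\{e\mid T\vdash\neg\psi_e\}$ contains $A_1$ and is disjoint from $A_0$. Now apply
inseparability.
\end{proof}

The corollary applies to the axiom of extensionality alone. If ZFC is consistent, it applies by
\ref{h1} to $\ZFCm+\AFA$ and to $\ZFCm$. Under Boffa's anti-foundation axiom, every extensional
graph is isomorphic to a transitive set \cite{aczel}, so a restricted sentence is true exactly if
it has an extensional model. In that setting, falsity was known to be semidecidable \cite{pp92},
and the corollary shows that it is not decidable.

\subsection{Hypersets}

In this subsection, we work in $\ZFCm+\AFA$. For the upper bounds, we must deal with unbounded
universal quantifiers.

\begin{defi}[Support]
Let $\psi=\exists\bar x\,\forall y_1\cdots\forall y_l\;\theta$. A graph $H$ \emph{supports} $\psi$
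at the nodes $\bar c$ if $\forall\bar y\;\theta(\bar c,\bar y)$ holds in every graph that contains
$H$ as a transitive subgraph and has at most $l$ further nodes. These graphs need not be
extensional.
\end{defi}

Support can be checked on $\bar c$ together with at most $l$ nodes of $H$ at a time, by trying the
finitely many ways of attaching new nodes to them. It is therefore inherited by induced subgraphs
containing $\bar c$. It is decidable for finite graphs and arithmetical for graphs whose nodes are
natural numbers.

\begin{lem}\label{lem:support}
A BSR sentence is true if and only if a countable strongly extensional graph supports it. It is
true in the hereditarily finite hypersets if and only if a finite strongly extensional graph
supports it.
\end{lem}
\begin{proof}
Let a strongly extensional graph support $\psi$ at $\bar c$. By \ref{h1}, we may take it to be a
transitive set $N$. For any sets $d_1,\dots,d_l$, the graph induced on $N\cup\{d_1,\dots,d_l\}$
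contains $N$ as a transitive subgraph. So $\theta(\bar c,\bar d)$ holds. If $N$ is finite, the sets
$\bar c$ are hereditarily finite.

Conversely, let $\bar c$ witness $\psi$, and let $N$ be the least transitive set containing the sets
$\bar c$. We show that $N$ supports $\psi$ at $\bar c$. Let $(H',\in')$ contain $N$ as a transitive
subgraph, with further nodes $v_1,\dots,v_p$. Choose distinct nonzero ordinals
$\alpha_1,\dots,\alpha_p$ outside $N$. By \ref{h2}, there are sets
\[
d_i=\{u\in N\mid u\in' v_i\}\;\cup\;\{d_j\mid v_j\in' v_i\}\;\cup\;\{\{\alpha_i\}\}.
\]
Since $N$ is transitive, neither $\{\alpha_i\}$ nor $d_i$ belongs to $N$. Moreover,
$d_j\neq\{\alpha_i\}$, because the member $\{\alpha_j\}$ of $d_j$ is not an ordinal. Hence
$\{\alpha_i\}\in d_j$ only if $i=j$, and the $d_i$ are distinct. It follows that the identity on $N$
together with $v_i\mapsto d_i$ embeds $H'$ into the universe as an induced subgraph. So
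$\forall\bar y\;\theta(\bar c,\bar y)$ holds in $H'$.

In the hereditarily finite case, $N$ is finite. We then choose finite ordinals $\alpha_i$, which makes
the $d_i$ hereditarily finite, and $N$ is the desired graph. In the general case, take a ranked
difference function on $N$, which exists by \ref{h1} and Lemma~\ref{lem:ranked}. The closure of
$\bar c$ under it is countable and inherits the function and its ranks. By Lemma~\ref{lem:ranked}, the
closure is strongly extensional, and as an induced subgraph of $N$ it supports $\psi$.
\end{proof}

\begin{cor}\label{cor:hf}
Truth of BSR sentences in the hereditarily finite hypersets is $\Sigma^0_1$-complete.
\end{cor}
\begin{proof}
It is computably enumerable by Lemma~\ref{lem:support}. By Theorem~\ref{thm:insep} and \ref{h1},
$\psi_e$ is true there if $e\in A_0$ and false if $e\in A_1$. Now apply inseparability.
\end{proof}

\begin{thm}\label{thm:afa}
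There are computable translations from $\Sigma^1_2$ sentences to restricted sentences with a fixed
number of universal quantifiers, and from BSR sentences to $\Sigma^1_2$ sentences, such that
$\ZFCm+\AFA$ proves each sentence equivalent to its translation. The set of BSR sentences true of
hypersets is $\Sigma^1_2$-complete.
\end{thm}
\begin{proof}
Given a $\Sigma^1_2$ sentence $\sigma$, let $\psi$ be the sentence of the machine $M_\sigma$ from
Lemma~\ref{lem:programs}. If $\sigma$ holds, then $M_\sigma$ has an accepting run. By
Theorem~\ref{thm:complete} and \ref{h1}, $\psi$ holds in a transitive set, and so it is true.
Conversely, if $\psi$ is true, it holds in a transitive set containing its witnesses. This set is
strongly extensional. By Theorem~\ref{thm:sound}, $M_\sigma$ has an accepting run, so $\sigma$ holds.

By Lemma~\ref{lem:support}, a BSR sentence is equivalent to the statement that some graph on a set of
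natural numbers supports it and has no bisimulation relating distinct nodes. This statement is
$\Sigma^1_2$. Both arguments take place in $\ZFCm+\AFA$ and are uniform in the given sentence, which
yields the last claim.
\end{proof}

\subsection{New Foundations}

The theory $\NF$ consists of extensionality and comprehension for \emph{stratified} formulas. These are
the formulas whose variables can be assigned integer types so that $x\in y$ raises the type by one and
$x=y$ preserves it. Holmes and Wilshaw \cite{hw} proved that $\NF$ is consistent.

Suppose that an element $\pi$ of a model of $\NF$ is a permutation of its universe. Replacing $x\in y$ by
$x\in\pi(y)$ yields another model of $\NF$, called a \emph{permutation model} \cite{forster}. The
sentence $\Diamond\varphi$ says that $\varphi$ holds in some permutation model. A consistency proof for
$\varphi$ by permutations is a proof of $\Diamond\varphi$ in $\NF$.

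The second part of the conjecture in \cite{dfm} asserts that unstratified $\forall^*\exists^*$ sentences
can be shown both consistent and independent by permutations. Sentences that $\NF$ decides, such as the
valid $\forall x\,\exists y\,(y\in x\leftrightarrow y\in y)$, must evidently be exempted. We therefore
read it as follows: If $\NF$ does not decide such a sentence $\varphi$, then it proves both
$\Diamond\varphi$ and $\Diamond\neg\varphi$.

\begin{lem}\label{lem:perm}
If a restricted sentence $\psi$ holds in a finite extensional graph, then $\NF\vdash\Diamond\psi$.
\end{lem}
\begin{proof}
This is the standard construction by transpositions. Let the graph have the nodes $1,\dots,p$ and the
relation $\in'$, and work in any model of $\NF$. Let $d_i$ be the complement of the $i$-fold iterated
singleton of $\emptyset$, and let $D_i=\{d_j\mid j\in' i\}$. The $d_i$ are distinct, and so are the $D_i$,
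because the graph is extensional. No $d_i$ equals any $D_j$, because $d_i$ has more than $p$ members.

The permutation that exchanges each $d_i$ with $D_i$ and fixes everything else exists by stratified
comprehension, with the $d_i$ and $D_i$ as parameters. In its permutation model, the $d_i$ form a
transitive subgraph isomorphic to the given graph. Hence $\psi$ holds there.
\end{proof}

The proof also shows that Corollary~\ref{cor:theories} applies to $\NF$. Thus the $\forall^*\exists^*$
theorems of $\NF$ form a $\Sigma^0_1$-complete set.

\begin{thm}\label{thm:nf}
There is an unstratified $\forall^*\exists^*$ sentence $\varphi$ such that $\NF$ proves none of $\varphi$,
$\neg\varphi$, and $\Diamond\neg\varphi$.
\end{thm}
\begin{proof}
Consider the computably enumerable sets
\[
X_0=\{e\mid\NF\vdash\Diamond\psi_e\}\qquad\text{and}\qquad X_1=\{e\mid\NF\vdash\neg\psi_e\}.
\]
They are disjoint, because $\NF$ is consistent and permutation models satisfy $\NF$. By
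Theorem~\ref{thm:insep} and Lemma~\ref{lem:perm}, $A_0\subseteq X_0$ and $A_1\subseteq X_1$. If
$X_0\cup X_1=\mathbb N$, then $X_0$ would be a computable set separating $A_0$ from $A_1$. So some $e$
belongs to neither set.

Let $\varphi$ be the prenex form of $\neg\psi_e$. Then $\NF$ proves neither $\varphi$ nor
$\Diamond\neg\varphi$. Nor does it prove $\neg\varphi$, since the identity permutation would then give
$\Diamond\neg\varphi$.

To see that $\varphi$ is unstratified, take states $q\to p$ of $M_e$ with $q$ nonfinal. In a
stratification, \ref{s1} and \ref{s2} would place $W_p$ two types above $R$, whereas \ref{s7} would give
them the same type.
\end{proof}

\section{Conclusion}

We showed that the decidability of the set-theoretic BSR class is a consequence of foundation that fails
in its absence. Once extensionality can be aimed at a suitable earlier set, its witnesses simulate an
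arbitrary computation. The ranks of the witnesses add a well-foundedness test, which makes the class as
expressive over hypersets as $\Sigma^1_2$.

Several questions remain:
\begin{itemize}
\item Our bound on the number of universal quantifiers comes from a universal counter program, and we have
  not tried to minimize it. What is the least number that gives undecidability?
\item Equation \eqref{eq:g} creates membership cycles. Is the class decidable over extensional graphs that
  are acyclic but possibly ill founded?
\item Theorem~\ref{thm:nf} refutes the claim about independence proofs in \cite{dfm}. It leaves open whether
  $\NF$ proves $\Diamond\varphi$ for every $\forall^*\exists^*$ sentence $\varphi$ consistent with it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{aczel}
P.~Aczel. \emph{Non-Well-Founded Sets}. CSLI Lecture Notes 14, 1988.

\bibitem{bbhw}
A.~Bentkamp, J.~Blanchette, M.~Hetzenberger, and U.~Waldmann.
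Optimistic lambda-superposition. arXiv preprint, October 2025.

\bibitem{dfm}
A.~Dawar, T.~Forster, and Z.~McKenzie.
Decidable fragments of the simple theory of types with infinity and NF.
\emph{Notre Dame J. Formal Logic}, 58(3):433--451, 2017. arXiv:1406.4384.

\bibitem{forster}
T.~E. Forster. \emph{Set Theory with a Universal Set}. Oxford University Press, second edition, 1995.

\bibitem{fh}
M.~Forti and F.~Honsell. Set theory with free construction principles.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 10(3):493--522, 1983.

\bibitem{hw}
M.~R. Holmes and S.~Wilshaw. NF is consistent. arXiv:1503.01406.

\bibitem{js}
P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by Defender's forcing.
\emph{J. ACM}, 55(1), 2008.

\bibitem{minsky}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{op10}
E.~Omodeo and A.~Policriti.
The Bernays--Sch\"onfinkel--Ramsey class for set theory: Semidecidability.
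\emph{J. Symb. Log.}, 75(2):459--480, 2010.

\bibitem{op12}
E.~Omodeo and A.~Policriti.
The Bernays--Sch\"onfinkel--Ramsey class for set theory: Decidability.
\emph{J. Symb. Log.}, 77(3):896--918, 2012.

\bibitem{opt12}
E.~G. Omodeo, A.~Policriti, and A.~I. Tomescu. Infinity, in short.
\emph{J. Log. Comput.}, 22(6):1391--1403, 2012.

\bibitem{pp88}
F.~Parlamento and A.~Policriti. The logically simplest form of the infinity axiom.
\emph{Proc. Amer. Math. Soc.}, 103(1):274--276, 1988.

\bibitem{pp91}
F.~Parlamento and A.~Policriti. Expressing infinity without foundation.
\emph{J. Symb. Log.}, 56(4):1230--1235, 1991.

\bibitem{pp92}
F.~Parlamento and A.~Policriti.
The decision problem for restricted universal quantification in set theory and the axiom of foundation.
\emph{Z. Math. Logik Grundlagen Math.}, 38:143--156, 1992.

\bibitem{pp93}
F.~Parlamento and A.~Policriti.
Undecidability results for restricted universally quantified formulae of set theory.
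\emph{Comm. Pure Appl. Math.}, 46(1):57--73, 1993.

\bibitem{ramsey}
F.~P. Ramsey. On a problem of formal logic.
\emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{rogers}
H.~Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\end{thebibliography}

\end{document}
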